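\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\SCM}{SCM}
\DeclareMathOperator{\add}{add}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\msr}[1]{\mathscr{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\mcHom}{\mathop{\mathcal{H}om}\nolimits}
\newcommand{\mcRHom}{\mathop{\mathbb{R}\mathcal{H}om}\nolimits}
\newcommand{\mcExt}{\mathop{\mathcal{E}xt}\nolimits}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

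\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Frobenius structure on special Cohen--Macaulay sheaves
via the canonical model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a minimal partial resolution of a rational surface singularity
$\Spec R$. Uehara proved that the category $\SCM(X)$ of special
Cohen--Macaulay sheaves is Frobenius, and found its projective-injective
objects, by reducing to theorems of Iyama and Wemyss on modules. We give a
short direct proof, valid in every characteristic. For Gorenstein $X$ the
theorem follows by dualizing a resolution by vector bundles. In general,
push-forward from the canonical model over $X$ is an equivalence of exact
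categories. The Frobenius structure of Iyama and Wemyss is obtained as a
special case.
\end{abstract}

\section{Introduction}
A Cohen--Macaulay module $M$ over a rational surface singularity $R$ is
\emph{special} if $\Ext^1_R(M,R)=0$. Such modules are closely tied to the
minimal resolution $Y$ of $\Spec R$.

Geometrically, the non-free indecomposable special modules $M_i$ correspond
to the exceptional curves $E_i\subset Y$. This is due to Wunram \cite{Wun};
see \cite{IW1} for the definition used here. Homologically, Iyama and Wemyss
\cite{IW2} showed in characteristic $0$ that special modules form a Frobenius
category, in which $M_i$ is projective exactly when $E_i^2\ne-2$. Iyama,
Kalck, Wemyss and Yang \cite{IKWY} then identified its stable category with
the singularity category of the surface obtained from $Y$ by contracting the
$(-2)$-curves.

Uehara \cite{Ueh} extended the Frobenius structure from modules to sheaves.
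Consider a factorization
\[
Y\xrightarrow{g}X\xrightarrow{f}\Spec R
\]
with $X$ normal, and the following full subcategories of $\Coh(X)$:
\begin{align*}
\CM(X)&:=\{\mc F\mid \mc F\text{ reflexive and globally generated, }
 \Ext^1_X(\mc F,\omega_X)=0\},\\
\SCM(X)&:=\{\mc F\mid \mc F\text{ reflexive and globally generated, }
 \Ext^1_X(\mc F,\mc O_X)=0\},\\
\mk V(X)&:=\{\mc F\in\SCM(X)\mid \mc F\text{ locally free}\}.
\end{align*}
Put $\wt M:=f^*M/\tor f^*M$ for an $R$-module $M$. Let $N_f$ be the direct sum
of $R$ and the $M_i$ for which $E_i$ survives on $X$. Let $g^c\colon Z\to X$
be the canonical model of $g$; thus $Z$ is obtained from $Y$ by contracting
the $g$-exceptional $(-2)$-curves. We give a new proof of the main result
of \cite{Ueh}.

\begin{theorem}[Theorem \ref{thm:main}; {\cite[Theorem 4.3]{Ueh}}]
The category $\SCM(X)$ is Frobenius, with projective-injective objects
$\add\wt{N_{f\circ g^c}}$. The projective objects of $\CM(X)$ are
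$\add\wt{N_f}=\mk V(X)$, and its injective objects are
$\add(\wt{N_f}\otimes\omega_X)$.
\end{theorem}

The proof in \cite{Ueh} uses tilting equivalences for two categories of
perverse coherent sheaves, passes to the completed local rings of $X$, and
applies the results of \cite{IW2} there. Those results rest in turn on
approximation theory, Auslander--Reiten duality, a formula for syzygies of
Cohen--Macaulay modules, and the homological algebra of reconstruction
algebras. We replace all of this by two steps.

\vspace{0.5em}
\noindent\textbf{1. The Gorenstein case.}
On $Z$, both $\omega_Z$ and $\mc O_Z$ are dualizing sheaves. Hence one
elementary argument (Proposition \ref{prop:dualizing}) describes the
projective and injective objects of both $\CM(X)$ and $\SCM(Z)$. The
injectives are the projectives twisted by the dualizing sheaf. For $\SCM(Z)$
the twist is trivial, so this category is Frobenius.

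\vspace{0.5em}
\noindent\textbf{2. Descent from the canonical model.}
The general case then follows from the next statement.

\begin{theorem}[Theorem \ref{thm:descent}]
The functor $g^c_*\colon\SCM(Z)\to\SCM(X)$ is an equivalence of exact
categories.
\end{theorem}

The key point is that, for $\mc L$ ample on $X$, the line bundle
$\omega_Z\otimes(g^c)^*\mc L$ is ample. So $\SCM(Z)$ has an injective
cogenerator which is an extension of this line bundle by a trivial bundle.
Its push-forward is an extension of $\omega_X\otimes\mc L$ by a trivial
bundle, and it is immediate that such a sheaf is injective in $\SCM(X)$.

\vspace{1em}
Section \ref{sec:prelim} states the standard results that we quote and
studies push-forwards. Sections \ref{sec:gorenstein} and \ref{sec:frobenius}
carry out the two steps, and \S\ref{subsec:comparison} records what is owed
to earlier work. No result of \cite{Ueh}, \cite{IW1}, \cite{IW2} or
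\cite{IKWY} is used in the proofs.

\paragraph{Convention}
The field $k$ is algebraically closed, of any characteristic. The ring $R$ is
a two-dimensional complete normal local $k$-algebra with residue field $k$
and a rational singularity. Modules are finitely generated and sheaves are
coherent. A \emph{partial resolution} is a normal scheme, proper and
birational over $\Spec R$; we allow $\Spec R$ itself. As in
\cite[\S\S3--4]{Ueh}, the surface $X$ is dominated by the minimal resolution
$Y$, and we then call $f$ \emph{minimal}. We use the notation $\CM$, $\SCM$
and $\mk V$ on any partial resolution. An extension-closed category $\msr E$
of sheaves carries the induced exact structure, and $\proj\msr E$ and
$\inj\msr E$ are its projective and injective objects. Finally, $\add A$
consists of the direct summands of finite direct sums of copies of $A$.

\section{Preliminaries}\label{sec:prelim}
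\subsection{Partial resolutions of rational surface singularities}
Let $S$ be a partial resolution. We use the following standard facts.
\begin{itemize}
\item The morphism $S\to\Spec R$ is projective, and is an isomorphism away
from the closed point. We have $H^0(\mc O_S)=R$ and $H^1(\mc O_S)=0$, and
$H^2$ vanishes on all sheaves. Thus $H^1$ is right exact, and
\begin{equation}\label{eqn:vanishing}
H^1(\mc A)=0,\quad \mc B\text{ globally generated}
\quad\Longrightarrow\quad H^1(\mc A\otimes\mc B)=0.
\end{equation}
In particular, globally generated sheaves have no $H^1$, so they are closed
under extensions. Hence so are $\CM(S)$ and $\SCM(S)$.

\item A sheaf $\mc F$ is reflexive if and only if it is maximal
Cohen--Macaulay, that is, $\mcExt^{>0}_S(\mc F,\omega_S)=0$. The kernel of a
map from a reflexive sheaf to a torsion-free sheaf is reflexive. If $\mc D$
is $\omega_S$ twisted by a line bundle, then $\mcHom_S(-,\mc D)$ is an exact
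duality on reflexive sheaves. For $\mc F$ reflexive and $\mc W$ locally free,
\begin{equation}\label{eqn:ext}
\Ext^1_S(\mc F,\mc D\otimes\mc W)\cong
H^1(\mcHom_S(\mc F,\mc D)\otimes\mc W).
\end{equation}

\item A line bundle on $S$ is globally generated (respectively, ample) if and
only if its degree on every exceptional curve is non-negative (respectively,
positive) \cite[Theorem 12.1]{Lip}.
\end{itemize}

Let $\{E_i\}_{i\in I}$ be the exceptional curves of $Y$, so that
$\omega_Y\cdot E_i=-E_i^2-2\ge0$. Contracting the $g$-exceptional
$(-2)$-curves gives a factorization
\[
Y\xrightarrow{q}Z\xrightarrow{g^c}X
\]
of $g$, in which $Z$ is a Gorenstein partial resolution and
$q^*\omega_Z\cong\omega_Y$ (see \cite{Art} and \cite[Theorem 27.1]{Lip}). The
degree of $\omega_Z$ is therefore non-negative on all exceptional curves, and
positive on those contracted by $g^c$. Consequently,
\begin{equation}\label{eqn:canonical}
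\begin{gathered}
\text{$\omega_Z$ is globally generated, and for $\mc L$ ample on $X$,}\\
\text{$\omega_Z\otimes(g^c)^*\mc L$ is ample and globally generated.}
\end{gathered}
\end{equation}

To define the modules $M_i$, recall Van den Bergh's characteristic-free form
of the Wunram correspondence
\cite[Proposition 3.2.6 and Theorem 3.5.5]{VdB}: the indecomposable objects
of $\mk V(Y)$ are $\mc O_Y$ and bundles $\mc M_i$ $(i\in I)$ with
$c_1(\mc M_i)\cdot E_j=\delta_{ij}$. Set $M_i:=H^0(\mc M_i)$. For a minimal
partial resolution $e\colon S\to\Spec R$, set
\[
I_e:=\{i\in I\mid E_i\text{ is not contracted by }Y\to S\},\qquad
N_e:=R\oplus\bigoplus_{i\in I_e}M_i.
\]
This classification serves only to name the projective objects
(Lemma \ref{lem:names}). The Frobenius property does not depend on it.

\subsection{Generalities for push-forwards}
Let $h\colon S\to X$ be a morphism of partial resolutions. Then
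$\mb Rh_*\mc O_S\cong\mc O_X$, and Grothendieck duality \cite{Har} reads
\begin{equation}\label{eqn:duality}
\mcRHom_X(\mb Rh_*\mc F,\omega_X)\cong\mb Rh_*\mcRHom_S(\mc F,\omega_S).
\end{equation}
Taking $\mc F=\mc O_S$ gives $h_*\omega_S\cong\omega_X$. For any sheaf
$\mc A$ on $S$, the sheaf $\mb R^1h_*\mc A$ has finite support, and
$H^1(\mc A)\to H^0(\mb R^1h_*\mc A)$ is onto because $H^2(h_*\mc A)=0$. Hence
\begin{equation}\label{eqn:leray}
H^1(\mc A)=0\quad\Longrightarrow\quad \mb Rh_*\mc A\cong h_*\mc A.
\end{equation}

The first lemma is known; see \cite{Esn}, \cite[Proposition 2.7]{GI} and
\cite[\S2.3]{Ueh}. We recall the proof.

\begin{lemma}\label{lem:push}
\begin{enumerate}
\item If $\mc F$ is globally generated on $S$, then $h_*\mc F$ is globally
generated, and $h_*\colon\Hom_S(\mc F,\mc G)\to\Hom_X(h_*\mc F,h_*\mc G)$ is
bijective for every torsion-free $\mc G$.
\item If $\mc F\in\CM(S)$, then $h_*\mc F\in\CM(X)$.
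\item Every globally generated reflexive sheaf $\mc F'$ on $X$ is the
push-forward of a globally generated reflexive sheaf on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Generators of $H^0(\mc F)$ give a surjection $\mc O_S^{\oplus n}\to\mc F$
whose kernel has no $H^1$. By \eqref{eqn:leray}, it remains surjective after
applying $h_*$. The second claim follows by adjunction, since
$h^*h_*\mc F\to\mc F$ is surjective with torsion kernel.

(ii) Both $\mc F$ and $\mcHom_S(\mc F,\omega_S)$ have no $H^1$. So
\eqref{eqn:duality} and \eqref{eqn:leray} show that
$\mcRHom_X(h_*\mc F,\omega_X)$ is concentrated in degree $0$. Thus $h_*\mc F$
is reflexive. Moreover, \eqref{eqn:duality} gives
$\Ext^1_X(h_*\mc F,\omega_X)\cong\Ext^1_S(\mc F,\omega_S)=0$.

(iii) The sheaf $\mc F:=h^*\mc F'/\tor h^*\mc F'$ is globally generated. The
maps $\mc F'\to h_*\mc F\to h_*(\mc F^{\vee\vee})$ of torsion-free sheaves
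are isomorphisms away from finitely many closed points. Since $\mc F'$ is
reflexive, they are isomorphisms. As $\mb R^1h_*\mc F=0$, we get
$h_*(\mc F^{\vee\vee}/\mc F)=0$. The sheaf $\mc F^{\vee\vee}/\mc F$ has
finite support, so it is zero.
\end{proof}

The second lemma is formal, and provides all our comparisons of extension
groups.

\begin{lemma}\label{lem:comparison}
Let $\mc F$ and $\mc G$ be globally generated torsion-free sheaves on $S$.
Pushing forward extensions defines an injection
\[
\theta\colon\Ext^1_S(\mc F,\mc G)\to\Ext^1_X(h_*\mc F,h_*\mc G).
\]
It is bijective if there is an exact sequence
$0\to\mc G\to\mc J\to\mc Q\to0$ with $\mc Q$ torsion-free and
$\Ext^1_X(h_*\mc F,h_*\mc J)=0$.
\end{lemma}

\begin{proof}
The map is defined because $\mb R^1h_*\mc G=0$. The middle term of an
extension of $\mc F$ by $\mc G$ is torsion-free. So by
Lemma \ref{lem:push}(i), any splitting of the push-forward comes from a
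splitting on $S$. Thus $\theta$ is injective. For the last claim, consider
the commutative square of connecting maps
\[
\xymatrix{
\Hom_S(\mc F,\mc Q)\ar[r]\ar[d]_{h_*}&\Ext^1_S(\mc F,\mc G)\ar[d]^{\theta}\\
\Hom_X(h_*\mc F,h_*\mc Q)\ar[r]&\Ext^1_X(h_*\mc F,h_*\mc G).
}
\]
The left arrow is bijective by Lemma \ref{lem:push}(i), and the bottom arrow
is surjective by hypothesis. Hence $\theta$ is surjective.
\end{proof}

\section{Resolutions by vector bundles and the Gorenstein case}
\label{sec:gorenstein}
Fix a partial resolution $S$ and an ample, globally generated line bundle
$\mc L$ on it. Following \cite[Proposition 3.2.5]{VdB}, choose generators of
the $R$-module $\Ext^1_S(\mc L,\mc O_S)$ and form the corresponding extension
\begin{equation}\label{eqn:universal}
0\to\mc O_S^{\oplus a}\to\mc V\to\mc L\to0.
\end{equation}
Then $\mc V$ is globally generated and $\Ext^1_S(\mc V,\mc O_S)=0$. Hence
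\[
\mc P=\mc P(\mc L):=\mc O_S\oplus\mc V\in\mk V(S).
\]

\subsection{Two resolutions}
We start with a form of Castelnuovo--Mumford regularity.

\begin{lemma}\label{lem:regularity}
Let $\mc U$ be any extension of $\mc L$ by $\mc O_S^{\oplus b}$, where
$b\ge0$. If $\Ext^1_S(\mc U,\mc G)=0$, then $\mc G$ is globally generated.
\end{lemma}

\begin{proof}
Let $\mc G_0\subset\mc G$ be the subsheaf generated by global sections. The
quotient $\mc C:=\mc G/\mc G_0$ is supported on the closed fibre, and
$H^0(\mc C)=0$ because $H^1(\mc G_0)=0$. The functor
$\Ext^1_S(\mc U,-)=H^1(\mc U^\vee\otimes-)$ is right exact, so
$\Ext^1_S(\mc U,\mc C)=0$. The exact sequence
\[
H^0(\mc C)^{\oplus b}\to\Ext^1_S(\mc L,\mc C)\to\Ext^1_S(\mc U,\mc C)
\]
now gives $H^1(\mc C\otimes\mc L^{-1})=0$. Thus the Hilbert polynomial
$\phi(n):=\chi(\mc C\otimes\mc L^{\otimes n})$ satisfies
$\phi(0)\le0\le\phi(-1)$. If $\mc C\neq0$, then $\phi$ has degree
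$\dim\Supp\mc C\le1$ and positive leading coefficient, which contradicts
these inequalities.
\end{proof}

\begin{lemma}\label{lem:resolution}
\begin{enumerate}
\item If $\mc F$ is globally generated, there is an exact sequence
$0\to\mc K\to\mc P^{\oplus n}\to\mc F\to0$ with $\mc K$ globally generated.
\item If $H^1(\mc G)=0$, there is an exact sequence
$0\to\mc K\to(\mc P^\vee)^{\oplus n}\to\mc G\to0$ with $H^1(\mc K)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Generators of $\Hom_S(\mc P,\mc F)$ define a map
$\mc P^{\oplus n}\to\mc F$. It is onto, since $\mc O_S$ is a summand of
$\mc P$. It is also onto after applying $\Hom_S(\mc P,-)$, and
$\Ext^1_S(\mc P,\mc P)=0$ by \eqref{eqn:vanishing}. So its kernel $\mc K$
satisfies $\Ext^1_S(\mc P,\mc K)=0$. Apply Lemma \ref{lem:regularity} with
$\mc U=\mc V$.

(ii) Lemma \ref{lem:regularity} with $\mc U=\mc L$ shows that
$\mc G\otimes\mc L$ is globally generated. In other words, the images of the
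maps $\mc L^{-1}\to\mc G$ generate $\mc G$. Each such map extends to
$\mc V^\vee$, by the dual of \eqref{eqn:universal} and $H^1(\mc G)=0$. Hence
generators of $\Hom_S(\mc P^\vee,\mc G)$ define a surjection
$(\mc P^\vee)^{\oplus n}\to\mc G$. It is onto on global sections, since
$\mc O_S$ is a summand of $\mc P^\vee$. As $H^1(\mc P^\vee)=0$, its kernel
has no $H^1$.
\end{proof}

\subsection{Projective and injective objects}
\begin{proposition}\label{prop:dualizing}
Let $\mc D$ be a twist of $\omega_S$ by a line bundle, and assume that
$\mc D$ is globally generated. Let $\msr E$ be the exact category of globally
generated reflexive sheaves $\mc F$ with $\Ext^1_S(\mc F,\mc D)=0$. Then
$\msr E$ has enough projectives and enough injectives, and
\[
\proj\msr E=\mk V(S)=\add\mc P,\qquad
\inj\msr E=\mk V(S)\otimes\mc D=\add(\mc P\otimes\mc D).
\]
In particular, if $S$ is Gorenstein, then $\SCM(S)$ is Frobenius, with
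projective-injective objects $\add\mc P$.
\end{proposition}

\begin{proof}
Write $\mc F^\dagger:=\mcHom_S(\mc F,\mc D)$. By \eqref{eqn:ext}, a globally
generated reflexive sheaf $\mc F$ lies in $\msr E$ if and only if
$H^1(\mc F^\dagger)=0$.

Let $\mc W\in\mk V(S)$ and $\mc F\in\msr E$. By \eqref{eqn:vanishing}, the
sheaves $\mc W^\dagger\cong\mc W^\vee\otimes\mc D$ and
$(\mc W\otimes\mc D)^\dagger\cong\mc W^\vee$ have no $H^1$, and
\begin{align*}
\Ext^1_S(\mc W,\mc F)&\cong H^1(\mc W^\vee\otimes\mc F)=0,\\
\Ext^1_S(\mc F,\mc W\otimes\mc D)&\cong H^1(\mc F^\dagger\otimes\mc W)=0.
\end{align*}
So $\mc W$ is a projective object of $\msr E$, and $\mc W\otimes\mc D$ is an
injective object.

Lemma \ref{lem:resolution}(i) gives an exact sequence
\begin{equation}\label{eqn:projective}
0\to\mc K\to\mc P^{\oplus n}\to\mc F\to0
\end{equation}
with $\mc K$ globally generated and reflexive. The sheaf $\mc K^\dagger$ is a
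quotient of $(\mc P^\dagger)^{\oplus n}$, so it has no $H^1$. Hence
$\mc K\in\msr E$.

Lemma \ref{lem:resolution}(ii) gives an exact sequence
$0\to\mc H\to(\mc P^\vee)^{\oplus m}\to\mc F^\dagger\to0$ with $\mc H$
reflexive and $H^1(\mc H)=0$. Its dual is an exact sequence
\begin{equation}\label{eqn:injective}
0\to\mc F\to(\mc P\otimes\mc D)^{\oplus m}\to\mc H^\dagger\to0.
\end{equation}
Thus $\mc H^\dagger$ is globally generated, and it lies in $\msr E$ because
$\mc H^{\dagger\dagger}\cong\mc H$.

We have shown that there are enough projectives and injectives. If $\mc F$ is
projective, then \eqref{eqn:projective} splits, so
$\mc F\in\add\mc P\subset\mk V(S)$. If $\mc F$ is injective, then
\eqref{eqn:injective} splits, so $\mc F^\dagger\in\add\mc P^\vee$ and
$\mc F\in(\add\mc P)\otimes\mc D$. This proves the displayed equalities. For
the last claim, take $\mc D=\mc O_S$.
\end{proof}

It remains to express $\mc P$ in terms of the modules $M_i$.

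\begin{lemma}\label{lem:names}
If $e\colon S\to\Spec R$ is minimal, then $\add H^0(\mc P)=\add N_e$.
\end{lemma}

\begin{proof}
Let $p\colon Y\to S$ be the induced morphism. The projection formula gives
$H^1(p^*\mc P^\vee)=H^1(\mc P^\vee)=0$ and $H^0(p^*\mc P)=H^0(\mc P)$. So
$p^*\mc P\in\mk V(Y)$, and this bundle is a direct sum of copies of $\mc O_Y$
and the $\mc M_i$. The multiplicity of $\mc M_i$ is
$c_1(p^*\mc P)\cdot E_i=p^*\mc L\cdot E_i$, which is positive exactly when
$i\in I_e$. Also, $\mc O_Y$ is a summand of $p^*\mc P$. Now take global
sections.
\end{proof}

\section{Descent of the Frobenius structure to $X$}\label{sec:frobenius}
\subsection{Push-forward from the canonical model}
We apply Lemma \ref{lem:comparison} twice. The first application uses the
global generation of the canonical bundle. The second uses its relative
ampleness.

\begin{lemma}\label{lem:additive}
Let $h\colon S\to X$ be a morphism of partial resolutions, and assume that
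$\omega_S$ is invertible and globally generated. Then $h_*$ is an additive
equivalence $\SCM(S)\to\SCM(X)$, and $\SCM(X)\subset\CM(X)$.
\end{lemma}

\begin{proof}
Let $\mc F\in\SCM(S)$. Then $H^1(\mc F^\vee)=0$ by \eqref{eqn:ext}, and hence
$H^1(\mc F^\vee\otimes\omega_S)=0$ by \eqref{eqn:vanishing}. So
$\mc F\in\CM(S)$, and $h_*\mc F\in\CM(X)$ by Lemma \ref{lem:push}(ii).

Generating sections of $\omega_S$ define an exact sequence of vector bundles
\[
0\to\mc O_S\to\omega_S^{\oplus n}\to\mc Q\to0.
\]
We have $\Ext^1_X(h_*\mc F,h_*\omega_S)\cong\Ext^1_X(h_*\mc F,\omega_X)=0$.
So Lemma \ref{lem:comparison} gives
\[
\Ext^1_X(h_*\mc F,\mc O_X)\cong\Ext^1_S(\mc F,\mc O_S)=0.
\]
Thus $h_*$ maps $\SCM(S)$ into $\SCM(X)\cap\CM(X)$. It is fully faithful by
Lemma \ref{lem:push}(i).

Finally, by Lemma \ref{lem:push}(iii), any object of $\SCM(X)$ has the form
$h_*\mc F$ with $\mc F$ globally generated and reflexive. The injectivity of
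$\theta$ gives $\Ext^1_S(\mc F,\mc O_S)=0$, so $\mc F\in\SCM(S)$.
\end{proof}

\begin{theorem}\label{thm:descent}
The functor $g^c_*\colon\SCM(Z)\to\SCM(X)$ is an equivalence of exact
categories.
\end{theorem}

\begin{proof}
Write $h:=g^c$. By \eqref{eqn:canonical} and Lemma \ref{lem:additive}, $h_*$
is an additive equivalence. It suffices to show that $\theta$ is bijective
for all $\mc F,\mc G\in\SCM(Z)$.

Choose an ample, globally generated line bundle $\mc L$ on $X$. By
\eqref{eqn:canonical}, we may form the bundle
$\mc P_Z:=\mc P(\omega_Z\otimes h^*\mc L)$ on $Z$. Pushing forward
\eqref{eqn:universal} and using the projection formula, we obtain an exact
sequence
\[
0\to\mc O_X^{\oplus(a+1)}\to h_*\mc P_Z\to\omega_X\otimes\mc L\to0.
\]
Since $h_*\mc F\in\SCM(X)$, we have $\Ext^1_X(h_*\mc F,\mc O_X)=0$. Since
$h_*\mc F\in\CM(X)$, \eqref{eqn:ext} and \eqref{eqn:vanishing} give
\[
\Ext^1_X(h_*\mc F,\omega_X\otimes\mc L)\cong
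H^1(\mcHom_X(h_*\mc F,\omega_X)\otimes\mc L)=0.
\]
Therefore $\Ext^1_X(h_*\mc F,h_*\mc P_Z)=0$. As $Z$ is Gorenstein,
\eqref{eqn:injective} with $\mc D=\mc O_Z$ provides an exact sequence
$0\to\mc G\to\mc P_Z^{\oplus m}\to\mc Q\to0$ in $\SCM(Z)$. By
Lemma \ref{lem:comparison}, $\theta$ is bijective.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f\colon X\to\Spec R$ be a minimal partial resolution. Then $\SCM(X)$ and
$\CM(X)$ have enough projectives and enough injectives, and the following
hold.
\begin{enumerate}
\item $\proj\SCM(X)=\inj\SCM(X)=\add\wt{N_{f\circ g^c}}$.
\item $\proj\CM(X)=\add\wt{N_f}=\mk V(X)$ and
$\inj\CM(X)=\add(\wt{N_f}\otimes\omega_X)=\mk V(X)\otimes\omega_X$.
\end{enumerate}
In particular, $\SCM(X)$ is a Frobenius category.
\end{theorem}

\begin{proof}
Note that a globally generated torsion-free sheaf $\mc F$ on $X$ satisfies
$\mc F\cong\wt{H^0(\mc F)}$, because $f^*f_*\mc F\to\mc F$ is surjective with
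torsion kernel. Let $\mc L$ and $\mc P_Z$ be as in the preceding proof.

(i) By Proposition \ref{prop:dualizing}, $\SCM(Z)$ is Frobenius, with
projective-injective objects $\add\mc P_Z$. By Theorem \ref{thm:descent},
$\SCM(X)$ is Frobenius, with projective-injective objects
$\add g^c_*\mc P_Z$. We have $g^c_*\mc P_Z\cong\wt{H^0(\mc P_Z)}$, and
$\add H^0(\mc P_Z)=\add N_{f\circ g^c}$ by Lemma \ref{lem:names}.

(ii) The sheaf $\omega_X\cong g^c_*\omega_Z$ is globally generated, by
\eqref{eqn:canonical} and Lemma \ref{lem:push}(i). So
Proposition \ref{prop:dualizing} applies with $S=X$ and $\mc D=\omega_X$.
Finally, $\add\mc P(\mc L)=\add\wt{N_f}$ by Lemma \ref{lem:names}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Apply Lemma \ref{lem:additive} to $Y\to\Spec R$, noting that
$\SCM(Y)=\mk V(Y)$. It shows that the $M_i$ are exactly the non-free
indecomposable special modules. So our $M_i$ and $N_f$ agree with those of
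\cite{Ueh}.
\item For $X=\Spec R$, Theorem \ref{thm:main}(i) says that $\SCM(R)$ is
Frobenius, and that $M_i$ is projective exactly when $E_i^2\neq-2$. This
reproves \cite[Theorems 4.2 and 4.5]{IW2}, with no assumption on the
characteristic.
\item One cannot replace $Z$ by $Y$ in Theorem \ref{thm:descent}. Every short
exact sequence in $\SCM(Y)$ splits by \eqref{eqn:vanishing}, whereas this
fails in $\SCM(R)$ for an $A_1$ singularity.
\end{enumerate}
\end{remark}

\subsection{Comparison with earlier work}\label{subsec:comparison}
The bundle $\mc P$ is Van den Bergh's projective generator, and
Lemma \ref{lem:resolution} can also be deduced from \cite[\S3.2]{VdB}. For
$\mc D=\omega_X$, the plan of Proposition \ref{prop:dualizing} (resolve, then
dualize) is that of \cite[Lemma 4.2]{Ueh}, where the resolutions come from
tilting equivalences. We construct them directly, and observe that the same
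plan with $\mc D=\mc O_Z$ proves the Frobenius property.

Lemma \ref{lem:additive} is a version of \cite[Lemma 3.4]{Ueh}, which is
proved there using derived pull-backs and a filtration of the sheaves with
vanishing derived push-forward. The canonical sheaf is also used to produce
projective objects in \cite[\S4]{IW2}, through the module
$(\Omega\omega_R)^\vee$ and Auslander--Reiten duality.

The idea that the canonical model controls the stable category is due to
\cite{IKWY}; see also \cite[Remark 5.5]{Ueh}. For $X=\Spec R$,
Theorem \ref{thm:descent} follows from
\cite[Remark 5.1 and Theorem 5.2]{Ueh}, where it depends on
\cite[Theorem 4.5]{IW2}. Here the order is reversed: the exact equivalence is
proved directly, for every $X$, and the Frobenius structures of \cite{IW2}
and \cite{Ueh} are deduced from it.

\end{document}
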